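\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem*{nota}{Notations}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\hat{F}}
\newcommand{\ibar}{\hat{\imath}}
\DeclareMathOperator{\Sed}{Sed}
\DeclareMathOperator{\Tot}{Tot}

\title{Short Proofs of the Cellular Poincar\'e--Lefschetz Theorem and of the
Tropical Lefschetz Theorem for Orbifold Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
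We first give a brief proof of J.~Chenal's Poincar\'e--Lefschetz theorem for
dihomologic cosheaves, which does not require the CW-complex to be finite
dimensional. We then prove his Lefschetz Hyperplane Section Theorem, for all
integral subdivisions of simple polytopes, without using any duality. In a
suitable basis, the local chain complexes of the tropical cosheaves split into
chain complexes of a box relative to some of its facets, and the theorem follows
by comparing degrees.
\end{abstract}

\section{Introduction}

This article concerns the two theorems of J.~Chenal's paper~\cite{Che}: a duality
between cosheaves and sheaves on a CW-complex, and the tropical Lefschetz
Hyperplane Section Theorem that he derives from it. Our purpose is to prove both,
in full generality, by short and elementary arguments.

A \emph{dihomologic cosheaf} $F$ on a regular CW-complex $K$ attaches a module
$F(e;f)$ to each pair of cells $e\leq f$. Fixing $e$ and letting $f$ vary produces
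a chain complex, the \emph{local complex} of $F$ at $e$. The homology groups of the
local complexes form cellular sheaves $H_q(F_*)$. When only one of these sheaves
is non-zero, it determines the homology of $F$.

\begin{thmone}[Cellular Poincar\'e--Lefschetz Theorem]
Let $F$ be a dihomologic cosheaf on a locally finite regular CW-complex $K$.
Suppose that, for some integer $n\geq 0$, we have $H_q(F_*)=0$ whenever $q\neq n$.
Then there are canonical isomorphisms
\[
H_k(K;F)\cong H^{n-k}_c\big(K;H_n(F_*)\big),\qquad k\in\Z,
\]
so that $H_k(K;F)=0$ for $k>n$. When $\dim K=n$, they are induced by an injective
quasi-isomorphism from $C_c^{n-*}(K;H_n(F_*))$ to the dihomologic chain complex
$\Omega_*(K;F)$.
\end{thmone}

This is \cite[Theorem~1]{Che}, where $K$ is also assumed to be finite dimensional.
The underlying double complex goes back to E.~C.~Zeeman~\cite{Zee}, and related
dualities are due to J.~Curry~\cite{Cur} and to R.~Wade and
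T.~Wasserman~\cite{WW}. Our proof is a streamlining of Chenal's. It replaces his
spectral sequence with two standard devices, truncation and the staircase
argument (cf.~\cite[1.2.7 and Lemma~2.7.3]{Wei}).

The main simplification concerns the second theorem. Let $P$ be an integral
polytope, $K$ be an integral polyhedral subdivision of $P$, and $X$ be the
hypersurface dual to $K$. The tropical homology of I.~Itenberg, L.~Katzarkov,
G.~Mikhalkin and I.~Zharkov~\cite{IKMZ} is the homology of dihomologic cosheaves
$F^X_p\subset F^P_p$. C.~Arnal, A.~Renaudineau and K.~Shaw~\cite{ARS} proved that
these inclusions satisfy a Lefschetz theorem when the toric variety of $P$ is
smooth and $K$ is a convex unimodular triangulation. With real coefficients they
also allowed $X$ to be singular. E.~Brugall\'e, L.~L\'opez de Medrano and
J.~Rau~\cite{BLR} removed the convexity assumption in the unimodular case, and
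E.~Pasquereau~\cite{Pas} recently treated unimodular triangulations of singular
polytopes, with the singular orbits deleted. Chenal allows $K$ to be arbitrary and
$P$ to be any simple polytope. To do so he replaces $F_p^X$ with its saturation
$\Fbar^X_p$ in $F_p^P$, and inverts an integer $\delta(P)$ that equals $1$ when
the toric variety is smooth.

\begin{thmtwo}[Tropical Lefschetz Hyperplane Section Theorem]
Let $K$ be an integral polyhedral subdivision of a simple integral polytope $P$ of
dimension $n$, with dual hypersurface $X$. If $\delta(P)$ is invertible in the
ring $R$, then the morphism
\[
\ibar_{p,q}\colon H_q\big(K;\Fbar^X_p\otimes R\big)\longrightarrow
H_q\big(K;F^P_p\otimes R\big)
\]
is bijective when $p+q<n-1$ and surjective when $p+q=n-1$.
\end{thmtwo}

This is \cite[Theorem~2]{Che}, where $P$ is required to be simple through the
definition of $\delta(P)$. To our knowledge, the proof given there is the only one
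in this generality. It resolves $F_p^P$ by a Koszul-type complex, shifts homology
along the resolution, and shows that local homology is invariant under
subdivision. It then applies Theorem~1 to both cosheaves, computes the two
resulting sheaves, and checks that the duality is compatible with the inclusion.

We need none of these steps. At a cell $e$, we choose a basis containing the
normals to the facets of $P$ through $e$. In this basis the local complex of
$F_p^P/\Fbar^X_p$ is a direct sum indexed by monomials, and there are no monomials
when $\dim e>p$. Each summand is the chain complex of an $n$-dimensional box
relative to some of its facets, so it has no homology outside degree $n$.
Theorem~2 follows at once.

Several ingredients have precedents. Proving that a quotient cosheaf has no
homology in low degrees is the method of~\cite{ARS}. Working one cell of $K$ at a
time is the method of \cite[Section~3.1]{BLR} and of~\cite{Che}. Adapted bases and
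the resulting splittings of exterior powers appear in~\cite{Che} and in
\cite[Section~2.3]{Pas}, where they reduce the local computation to the known
tropical Borel--Moore homology of tropical affine space. That computation is a
form of the one for Ishida's complexes of a simplicial cone,
cf.~\cite[Proposition~2.1]{Oda}. Our contribution is to split the local complex
into monomials directly on the subdivision $K$, and to recognise each summand as
the chain complex of a box. The proofs use only ordinary cellular homology and
long exact sequences.

\section{Cellular Cosheaves and Their Local Complexes}

Throughout this section and the next, $K$ is a locally finite regular CW-complex,
and modules are taken over a fixed ring. We write $e\leq f$ when the cell $e$ is a
face of the cell $f$. By local finiteness, each cell is a face of only finitely
many cells. We orient the cells and denote the incidence numbers by $[f:f']$.

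\subsection{Sheaves and Cosheaves}

\begin{defi}[Cellular Sheaves]
A \emph{cellular sheaf} $S$ consists of modules $S(e)$ and of morphisms
$S(e)\to S(e')$, $v\mapsto v|_{e'}$, for $e\leq e'$, compatible with composition.
Its cohomology with compact support $H^*_c(K;S)$ is that of the complex
\[
C^a_c(K;S):=\bigoplus_{\dim e=a}S(e),\qquad
dv:=\sum_{e'}[e':e]\,v|_{e'}\quad\text{for }v\in S(e).
\]
\end{defi}

\begin{defi}[Dihomologic Cosheaves]
A \emph{dihomologic cosheaf} $F$ consists of modules $F(e;f)$, for $e\leq f$, and
of \emph{extension morphisms} $F(e;f)\to F(e';f')$, $v\mapsto v|_{(e';f')}$, for
$e\leq e'\leq f'\leq f$, compatible with composition. Its \emph{local complex} at
a cell $e$ is
\[
L_F(e)_b:=\bigoplus_{\substack{f\,\geq\, e\\ \dim f=b}}F(e;f),\qquad
\partial v:=\sum_{f'\,\geq\, e}[f:f']\,v|_{(e;f')}\quad\text{for }v\in F(e;f).
\]
For $e\leq e'$ there is a chain map $L_F(e)\to L_F(e')$. On $F(e;f)$, it is the
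extension to $F(e';f)$ if $f\geq e'$, and zero otherwise. Thus $L_F$ is a chain
complex of cellular sheaves. Its homology sheaves $e\mapsto H_q(L_F(e))$ are the
\emph{sheaves of local homology} $H_q(F_*)$.
\end{defi}

\subsection{Total Complexes}

\begin{defi}
The \emph{total complex} of a chain complex of cellular sheaves $(L,\partial)$ is
\[
\Tot_k(L):=\bigoplus_{e}L(e)_{k+\dim e},\qquad
Dv:=dv+(-1)^{\dim e}\,\partial v\quad\text{for }v\in L(e).
\]
The \emph{dihomologic chain complex} of $F$ is $\Omega_*(K;F):=\Tot_*(L_F)$, and
$H_*(K;F)$ denotes its homology.
\end{defi}

The functors $L\mapsto\Tot(L)$ and $F\mapsto\Omega_*(K;F)$ are exact, since they
are built from direct sums.

\begin{rema}
The module $\Omega_k(K;F)$ is the sum of the $F(e;f)$ with $\dim f-\dim e=k$, as
in~\cite{Che}. The boundary operator used there is
$(-1)^{a+1}d+(-1)^a\partial$ on $L_F(e)$, where $a=\dim e$. Multiplying $L_F(e)$
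by $(-1)^{a(a+1)/2}$ turns it into $D$. Changing the orientations of the cells
only changes the signs of some summands, and all the morphisms below are
compatible with such changes.
\end{rema}

\begin{lemm}[Staircase]\label{lemm:staircase}
Let $L$ be a chain complex of cellular sheaves and $k$ be an integer. If
$H_{k+\dim e}(L(e))=0$ for every cell $e$, then $H_k(\Tot(L))=0$.
\end{lemm}

\begin{proof}
Call a set of cells $U$ \emph{open} if $e\in U$ and $e\leq e'$ imply $e'\in U$. By
local finiteness, every $k$-cycle $z=\sum_e z_e$ is supported on a finite open set
$U$. We show that $z$ is a boundary by induction on the size of $U$, the case
$U=\varnothing$ being clear. Take $e\in U$ of least dimension $a$. No proper face
of $e$ lies in $U$, so the $e$-component of the equation $Dz=0$ reads
$\partial z_e=0$. By hypothesis, $z_e=(-1)^a\partial w$ for some
$w\in L(e)_{k+a+1}$. The cycle $z-Dw=z-z_e-dw$ is supported on the smaller open
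set $U\setminus\{e\}$. Hence it is a boundary, and so is $z$.
\end{proof}

\section{The Poincar\'e--Lefschetz Theorem for Dihomologic Cosheaves}

\begin{theo}\label{thm:duality}
Let $F$ be a dihomologic cosheaf on $K$ with $H_q(F_*)=0$ for all $q\neq n$. For
every integer $k$, there is a canonical isomorphism
$H_k(K;F)\cong H_c^{n-k}(K;H_n(F_*))$, and both sides vanish if $k>n$. When
$\dim K=n$, these isomorphisms are induced by an injective quasi-isomorphism
$C_c^{n-*}(K;H_n(F_*))\to\Omega_*(K;F)$.
\end{theo}

\begin{proof}
Let $\tau\subset L_F$ be the sub-complex that equals $L_F$ in degrees greater than
$n$, $\ker\partial$ in degree $n$, and $0$ in degrees less than $n$. Let $H$ be the
sheaf $H_n(F_*)$, placed in degree $n$. We have canonical morphisms
\[
L_F\hookleftarrow\tau\twoheadrightarrow H .
\]
By hypothesis, both are quasi-isomorphisms at every cell. Therefore $L_F/\tau$ and
$\ker(\tau\to H)$ are exact at every cell, and their total complexes are exact by
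Lemma~\ref{lemm:staircase}. It follows that both morphisms
\[
\Omega_*(K;F)\hookleftarrow\Tot_*(\tau)\twoheadrightarrow
\Tot_*(H)=C_c^{n-*}\big(K;H_n(F_*)\big)
\]
are quasi-isomorphisms. The last complex is zero in degrees greater than $n$. If
$\dim K=n$, then $L_F$ is zero in degrees greater than $n$, so $\tau=H$ and the
left arrow is the required injection.
\end{proof}

\section{Tropical Homology: the Lefschetz Hyperplane Section Theorem}

We begin with a lemma on subdivided polytopes, next recall the tropical cosheaves,
and end with the proof of Theorem~\ref{thm:Lefschetz}. Theorem~\ref{thm:duality}
is not used.

\begin{nota}\leavevmode
\begin{enumerate}
\item $M$ is a lattice of rank $n$ and $N$ is the dual lattice;
\item $P\subset M\otimes\R$ is an $n$-dimensional polytope with vertices in $M$.
It is \emph{simple}, i.e.\ the normals to the facets containing any given
non-empty face are linearly independent;
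\item $K$ is a polyhedral subdivision of $P$ with vertices in $M$, and its cells
are regarded as closed polytopes;
\item If $e$ is a cell of $K$ or a face of $P$, then $Te$ is the direction of its
affine span and $e^\perp:=\{u\in N\mid u|_{Te}=0\}$. The latter is a direct
summand of $N$ of rank $n-\dim e$.
\end{enumerate}
\end{nota}

\subsection{A Lemma on Boxes}

\begin{defi}\label{defi:C}
Let $e$ be a cell of $K$ and $Q_1,\dots,Q_s$ be the facets of $P$ that contain it.
For $f\geq e$, put $S(f):=\{i\mid f\subset Q_i\}$. For $I\subset\{1,\dots,s\}$, let
$C(e;I)$ be the quotient of the cellular chain complex of $K$ obtained by
discarding every cell $f$ except those with
\[
f\geq e\quad\text{and}\quad S(f)\cap I=\varnothing .
\]
The discarded cells form a sub-complex of $K$, so this is well defined.
\end{defi}

\begin{lemm}[Box]\label{lemm:box}
For every Abelian group $R$ and every $b\neq n$, we have
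$H_b(C(e;I)\otimes R)=0$.
\end{lemm}

\begin{proof}
Choose a point $x$ in the relative interior of $e$. As $P$ is simple, there are
affine coordinates $y_1,\dots,y_n$ centred at $x$ in which $P$ is given near $x$
by $y_1,\dots,y_s\geq0$, and $Q_i$ by the further equation $y_i=0$. For small
$\varepsilon>0$, the cube $B=[-\varepsilon,\varepsilon]^n$ meets only the cells
containing $x$, namely the cells $f\geq e$, and
\[
P\cap B=[0,\varepsilon]^s\times[-\varepsilon,\varepsilon]^{n-s}.
\]
The polytopes $f\cap B$ and their faces subdivide this box. The cells of this
subdivision that do not lie in $\partial B$ are exactly the $f\cap B$ with
$f\geq e$. Since $x$ is interior to $B$, they have the same affine spans and the
same incidence numbers as the cells $f$. Hence $C(e;I)$ is the cellular chain
complex of the pair $(P\cap B,A)$, where
\[
A:=\{y\in P\cap B\mid |y_j|=\varepsilon\text{ for some }j,
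\text{ or }y_i=0\text{ for some }i\in I\}.
\]
If $I=\{1,\dots,s\}$, then $A$ is the whole boundary of the box, and the homology
of the pair lies in degree $n$. Otherwise, pick $i\leq s$ outside $I$. The homotopy
that replaces $y_i$ with $(1-t)y_i+t\varepsilon$, for $0\leq t\leq1$, preserves
$A$ and pushes the box into $A$. In this case the pair has no homology at all.
\end{proof}

\subsection{The Tropical Cosheaves}

The following definitions are those of~\cite{Che}.

\begin{defi}
The \emph{sedentarity} of a cell $f$ is $\Sed(f):=Q^\perp$, where $Q$ is the
smallest face of $P$ containing $f$. For $e\leq f$ we have
$\Sed(f)\subset\Sed(e)\subset e^\perp$. For $p\geq0$, the $p^{\rm th}$
\emph{tropical cosheaf} of $P$ is
\[
F^P_p(e;f):=\bigwedge\nolimits^p\big(N/\Sed(f)\big),
\]
with the natural projections as extension morphisms.
\end{defi}

\begin{defi}
Let $\omega_e$ be a generator of $\bigwedge^{\dim e}(Te\cap M)$. For $f\geq e$, the
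elements of $Te\cap M$ are linear forms on $N/\Sed(f)$, so an element $v$ of
$F^P_p(e;f)$ has a contraction
$\omega_e\cdot v\in\bigwedge^{p-\dim e}(N/\Sed(f))$, which is zero if $p<\dim e$.
The $p^{\rm th}$ \emph{saturated tropical cosheaf} of the dual hypersurface $X$ is
\[
\Fbar^X_p(e;f):=\{v\in F^P_p(e;f)\mid\omega_e\cdot v=0\}.
\]
It is a sub-cosheaf of $F^P_p$, because contraction commutes with the projections
and $\omega_e$ divides $\omega_{e'}$ in the exterior algebra when $e\leq e'$. We
set $G_p:=F^P_p/\Fbar^X_p$.
\end{defi}

\begin{defi}
For a face $Q$ of $P$, the primitive normals to the facets containing $Q$ generate
a subgroup of finite index in $Q^\perp$. The integer $\delta(P)$ is the least
common multiple, over all $Q$, of the exponents of the corresponding quotients.
\end{defi}

Put $\Lambda:=\Z[1/\delta(P)]$. By definition of $\delta(P)$, the primitive
normals to the facets containing a cell $f$ form a $\Lambda$-basis of
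$\Sed(f)\otimes\Lambda$.

\subsection{Hyperplane Sections of Simple Polytopes}

Let $R$ be a ring in which $\delta(P)$ is invertible. We only use that $R$ is a
$\Lambda$-module.

\begin{prop}[Local Splitting]\label{prop:splitting}
The local complex of $G_p\otimes R$ at a cell $e$ is a direct sum of complexes of
the form $C(e;I)\otimes R$. It is zero if $\dim e>p$.
\end{prop}

\begin{proof}
Put $a:=\dim e$, keep the notation of Definition~\ref{defi:C}, and let $u_i$ be
the primitive normal to $Q_i$. In the chain $\Sed(e)\subset e^\perp\subset N$, each
group is a direct summand of the next. We can therefore extend the basis
$u_1,\dots,u_s$ of $\Sed(e)\otimes\Lambda$ first to a basis $u_1,\dots,u_{n-a}$ of
$e^\perp\otimes\Lambda$, and then to a basis $u_1,\dots,u_n$ of $N\otimes\Lambda$.
Put $J_0:=\{n-a+1,\dots,n\}$. The dual vectors $u_j^*$, for $j\in J_0$, form a basis
of $(Te\cap M)\otimes\Lambda$, so $\omega_e$ is a unit multiple of their exterior
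product.

Let $f\geq e$. The module $\Sed(f)\otimes\Lambda$ is spanned by the $u_i$ with
$i\in S(f)$. Hence $F^P_p(e;f)\otimes\Lambda$ has a basis made of the monomials
$u_J:=\bigwedge_{j\in J}u_j$ with $|J|=p$ and $J\cap S(f)=\varnothing$. Contraction
by $\omega_e$ kills $u_J$ if $J\not\supset J_0$. It sends the other $u_J$ to unit
multiples of the distinct monomials $u_{J\setminus J_0}$. As $\Lambda$ is flat
over $\Z$, it follows that $G_p(e;f)\otimes\Lambda$ has the basis
\[
\{u_J\mid |J|=p,\ J\supset J_0,\ J\cap S(f)=\varnothing\}.
\]
For $e\leq f'\leq f$, the extension morphism sends $u_J$ to $u_J$ if
$J\cap S(f')=\varnothing$, and to $0$ otherwise. So the boundary operator does not
mix different monomials, and the summand belonging to $u_J$ is
$C(e;J\cap\{1,\dots,s\})\otimes\Lambda$. Tensoring with $R$ over $\Lambda$, we get
\begin{equation}\label{eq:splitting}\tag{S}
L_{G_p\otimes R}(e)\;\cong\bigoplus_{|J|=p,\ J\supset J_0}
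C\big(e;J\cap\{1,\dots,s\}\big)\otimes R .
\end{equation}
Since $|J_0|=a$, this sum is empty when $a>p$.
\end{proof}

\begin{theo}\label{thm:Lefschetz}
If $\delta(P)$ is invertible in $R$, the morphism
$\ibar_{p,q}\colon H_q(K;\Fbar^X_p\otimes R)\to H_q(K;F^P_p\otimes R)$ induced by
the inclusion is bijective when $p+q<n-1$ and surjective when $p+q=n-1$.
\end{theo}

\begin{proof}
Let $k<n-p$ and let $e$ be a cell. If $\dim e>p$, the local complex of
$G_p\otimes R$ at $e$ is zero. If $\dim e\leq p$, then $k+\dim e<n$, and this
complex has no homology in degree $k+\dim e$ by Proposition~\ref{prop:splitting}
and Lemma~\ref{lemm:box}. Lemma~\ref{lemm:staircase} now gives
\[
H_k(K;G_p\otimes R)=0\quad\text{for all }k<n-p.
\]
Contraction embeds each $G_p(e;f)$ in a free Abelian group, so $G_p(e;f)$ is free.
The sequence $0\to\Fbar^X_p\to F^P_p\to G_p\to0$ therefore stays exact after
tensoring with $R$, and yields the exact sequence
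\[
H_{q+1}(K;G_p\otimes R)\longrightarrow H_q\big(K;\Fbar^X_p\otimes R\big)
\xrightarrow{\ \ibar_{p,q}\ }H_q\big(K;F^P_p\otimes R\big)
\longrightarrow H_q(K;G_p\otimes R).
\]
The last term vanishes when $p+q\leq n-1$, and the first when $p+q<n-1$.
\end{proof}

We close with three remarks, none of which is needed above.

\begin{rema}
Summing in~\eqref{eq:splitting} over all $J$ of size $p$ gives the local complex of
$F^P_p\otimes R$, and summing over those with $J\not\supset J_0$ gives that of
$\Fbar^X_p\otimes R$. By Lemma~\ref{lemm:box}, both cosheaves satisfy the
hypothesis of Theorem~\ref{thm:duality}. This recovers the two local vanishing
results on which the proof in~\cite{Che} rests.
\end{rema}

\begin{rema}
The argument also works in codimension $c\geq1$, as does the heredity theorem
of~\cite{BLR} in the unimodular case. Replace $\Fbar^X_p(e;f)$ with the subgroup of
$F^P_p(e;f)$ killed by contraction with $\bigwedge^j(Te\cap M)$ for all
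$j>\dim e-c$. This is a sub-cosheaf. Indeed, for $e\leq e'$, a monomial of degree
greater than $\dim e'-c$ in a basis of $Te'\cap M$ extending one of $Te\cap M$ has
more than $\dim e-c$ factors in $Te$. The quotient is again made of free groups,
and~\eqref{eq:splitting} holds with the condition $J\supset J_0$ replaced by
$|J\cap J_0|>\dim e-c$. The sum is empty when $\dim e\geq p+c$. The morphisms in
homology are thus bijective for $p+q<n-c$ and surjective for $p+q=n-c$.
\end{rema}

\begin{rema}
The hypothesis on $\delta(P)$ cannot be omitted. Let $P$ be the tetrahedron with
vertices $(0,0,0)$, $(2,0,0)$, $(0,2,0)$ and $v=(0,0,1)$, with its trivial
subdivision. Here $\delta(P)=2$. The three edges $E_i$ at $v$ have primitive
directions $m_i$ that are congruent modulo $2$. Define
$\phi\colon\Omega_1(K;F^P_1)\to\Z/2$ by $\phi(w)=w(m_i)$ on $F_1^P(v;E_i)$, and by
$0$ on the other summands. Each triangle at $v$ contains two of the $E_i$, so
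$\phi$ vanishes on boundaries. It also vanishes on $\Omega_1(K;\Fbar^X_1)$, since
$\Fbar^X_1(v;f)=0$ for all $f$. Let $v'$ be the other end of $E_1$. A generator of
$N/E_1^\perp$, placed on both $(v;E_1)$ and $(v';E_1)$, is a cycle on which $\phi$
equals $1$. Hence $\ibar_{1,1}$ is not surjective over $\Z$, although $1+1=n-1$.
\end{rema}

\end{document}
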